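\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{ex}[thrm]{Example}
\numberwithin{equation}{section}

\title{Cilleruelo's Conjecture for Almost All Polynomials in a Long Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_f(N)=\lcm(f(1),\ldots,f(N))$. A conjecture of Cilleruelo predicts that $\log L_f(N)\sim(d-1)N\log N$ when $f\in\Z[X]$ is irreducible of degree $d\ge2$. For $d\ge3$ it has been established on average over polynomials of height $H$ when $N$ is smaller than $H$.

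We prove it for almost all monic polynomials of degree $d$ and height at most $H$, simultaneously for all $N$ in the range $H\le N=o(H^{d/2})$. The mean error is $O(N)$ except near the top of this range. We also prove it for random polynomials of large degree with coefficients in a fixed set, such as $\pm1$, for $d\le N\le e^{o(d)}$. The main tool is a bound of square-root strength for the LCM of the numbers $\gcd(x,y)$, as $(x,y)$ runs over a generalized arithmetic progression in $\Z^2$. We do not settle the conjecture for an individual polynomial.
\end{abstract}

\maketitle

\section{Introduction}

One form of the prime number theorem, going back to the work of Chebyshev, is the estimate $\log\lcm(1,\ldots,N)\sim N$. It is natural to ask what happens when the integers are replaced by the values of a polynomial $f\in\Z[X]$. Write
$$L_f(N)=\lcm\left(f(n):\ 1\le n\le N,\ f(n)\ne0\right).$$
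If $f$ is linear then $\log L_f(N)$ is still asymptotic to a multiple of $N$ \cite{BKS}. In higher degree the growth is faster. For irreducible $f$ of degree $d\ge2$, Cilleruelo \cite{Cil} predicted that
\begin{equation}\label{eq:conj}
\log L_f(N)\sim(d-1)N\log N,\qquad N\to\infty.
\end{equation}
He settled the case $d=2$, and his method gives the upper bound in every degree. The missing lower bound amounts to the statement that a prime larger than $N$ rarely divides two of the values $f(1),\ldots,f(N)$.

A lower bound of order $N\log N$ is due to Maynard and Rudnick \cite{MR}, and Sah \cite{Sah} obtained it with the constant $1$. Entin \cite{Ent} and Technau \cite{Tec} found larger constants for polynomials of special shape. Entin and Landsberg \cite{EL} formulated the conjecture over $\mathbb F_q[T]$ and proved it there when $f(X)-f(Y)$ splits into linear factors.

Evidence for the constant $d-1$ over $\Z$ comes from averaging. Rudnick and Zehavi \cite{RZ} proved \eqref{eq:conj} for almost all shifts $f_0-a$, $|a|\le H$, of a monic polynomial $f_0$, in the range $H^{1/(d-1)}<N<H/\log H$. Viglino \cite{Vig1,Vig2} studied averages over families of polynomials over number fields. To our knowledge the averaged results in the literature all need the height to be at least about as large as the number of values. The conjecture concerns the opposite situation, and in the present work we allow $N$ to be far larger than the height.

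\subsection{Polynomials of fixed degree}
Fix integers $d\ge3$ and $3\le k\le d+1$. If $k\le d$ fix a polynomial $f_0\in\Z[X]$ of degree $d$, and if $k=d+1$ let $f_0=0$. Let $\FF=\FF(H)$ be the set of those polynomials
$$f=f_0+g_{k-1}X^{k-1}+\ldots+g_1X+g_0,\qquad g_i\in\Z,\quad |g_i|\le H,$$
which have degree $d$ and are irreducible in $\Z[X]$. By Hilbert's irreducibility theorem $|\FF|\asymp H^k$. Denote the leading coefficient of $f$ by $a(f)$ and put
$$R_f(N)=\log L_f(N)-(d-1)N\log N-N\log|a(f)|.$$
The last term is $O(N)$ unless $k=d+1$.

\medskip
\noindent{\bf Convention.} In all statements about $\FF$, the integer $H$ is sufficiently large and implied constants depend only on $d$ and $f_0$.

\begin{thrm}\label{thm:main}
For $H\le N\le H^{k/2}$ we have
$$\frac1{H^k}\sum_{f\in\FF}|R_f(N)|\ll N+\left(\frac N{H^{k/2}}\right)^{1/k}N\log N.$$
\end{thrm}

Thus the mean error is $O(N)$ for $N\le H^{k/2}/(\log H)^k$. This is the size of the secondary term found in \cite{Cil} for quadratics. If one asks only for the asymptotic, a single exceptional set serves for all $N$.

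\begin{thrm}\label{thm:max}
For $H\le N_1\le H^{k/2}$ we have
$$\frac1{H^k}\sum_{f\in\FF}\ \max_{H\le N\le N_1}\frac{|R_f(N)|}{N\log N}\ll\frac1{\sqrt{\log H}}+\left(\frac{N_1}{H^{k/2}}\right)^{1/k}.$$
\end{thrm}

Theorems \ref{thm:main} and \ref{thm:max} are proved in Sections \ref{sec:small} and \ref{sec:large}.

\begin{ex}
Take $f_0=X^d$, $k=d$ and $N_1=o(H^{d/2})$. Then almost all monic polynomials of degree $d$ and height at most $H$ satisfy $\log L_f(N)=(d-1+o(1))N\log N$ uniformly for $H\le N\le N_1$. Any prescribed power of the height is therefore covered once the degree is large enough.
\end{ex}

\subsection{Polynomials with bounded coefficients}
We can also keep the height fixed and let the degree grow.

\begin{thrm}\label{thm:bounded}
Fix a finite set $\mathcal A\subset\Z$ with $|\mathcal A|\ge2$. Let $f=X^d+\sum_{i<d}a_iX^i$, where the $a_i$ are independent and uniformly distributed on $\mathcal A$. Then for all $N\ge d\ge2$,
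$$\E\left|\log L_f(N)-d\log N!\right|\ll_{\mathcal A}N(\log N)^2.$$
In particular, if $d\to\infty$ and $d\le N\le e^{o(d)}$ then $\log L_f(N)/((d-1)N\log N)\to1$ in probability.
\end{thrm}

Theorem \ref{thm:bounded} is proved in Section \ref{sec:bounded}. Its error term does not depend on $d$, but it is too large to distinguish $d-1$ from $d$.

\begin{rem}
These results fall short of \eqref{eq:conj} itself. In each of them the range of $N$ in which we obtain the asymptotic is limited by the size of the family, so they do not give \eqref{eq:conj} for any single polynomial.
\end{rem}

\subsection{Common divisors in a progression}
Theorems \ref{thm:main} and \ref{thm:max} rest on the following inequality, in which no polynomial appears.

\begin{thrm}\label{thm:sieve}
Let $v_1,\ldots,v_r\in\Z^2$, let $H_1,\ldots,H_r$ be positive integers and let
$$B=\left\{a_1v_1+\ldots+a_rv_r:\ a_i\in\Z,\ |a_i|\le H_i\right\}.$$
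Assume that $B\subset[-V,V]^2$ for an integer $V\ge2$, and that no line contains more than $M$ points of $B$. Then
$$\log\lcm\left(\gcd(x,y):\ (x,y)\in B\setminus\{0\}\right)\ll_r\left(|B|^{1/2}+M\right)\log V.$$
\end{thrm}

The proof occupies Section \ref{sec:sieve}. The trivial bound is $|B|\log V$. The exponent $1/2$ cannot be lowered: if the $H_i$ are even, then by the pigeonhole principle every $q<(2^{-r}|B|)^{1/2}$ divides some nonzero element of $B$. The case $r=1$ shows that the term $M$ is needed.

Let us explain how this goes beyond the range $N<H$. There are about $N^2$ pairs $m<n\le N$. We need the probability that $f(m)$ and $f(n)$ share a prime $p>N$ to be $o(1/N)$ on average. Varying one coefficient at a time, as in the geometric sieve of Ekedahl \cite{Eke} and Poonen \cite{Poo}, saves a factor of about $H$. We instead apply Theorem \ref{thm:sieve} to the points $(f(m),f(n))$. It shows that only $O(H^{k/2})$ large primes occur as common divisors in the whole family, although the candidates range up to about $N^d$. A lattice point argument then shows that most of these primes occur for few $f$.

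The ingredients have several precedents. Bounding a set of primes through a determinant that they divide is the principle of Gallagher's larger sieve \cite{Gal}. Determinants in two variables appear in the method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, and Helfgott and Venkatesh \cite{HV} used them as a sieve. Walsh \cite{Wal} used Siegel's lemma for a similar purpose, as we do in Section \ref{sec:bounded}. Lemma \ref{lem:zero} is a special case of the zero estimates of Masser \cite{Mas} and Philippon \cite{Phi}. Our use of Gaussian sums over lattices is in the spirit of Banaszczyk \cite{Ban}, and the separation of small and large primes follows \cite{Cil,RZ}.

\section{Preliminaries}

\subsection{Notation}
The letters $p,p'$ denote primes, $v_p$ is the $p$-adic valuation and $\Lambda$ is the von Mangoldt function. We identify an integer polynomial $g$ of degree less than $k$ with its coefficient vector in $\Z^k$, and $|g|$ is the Euclidean norm of this vector. For $g\in\Z[X]$ we write $p\mid g$ if $p$ divides all the coefficients. We let $\rho_g(p)$ be the number of roots of $g$ modulo $p$. Thus $\rho_g(p)=p$ if $p\mid g$, and $\rho_g(p)\le\deg g$ otherwise. A line is a real affine line in $\R^2$. We use the estimates of Chebyshev and Mertens freely.

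\subsection{Curves through sumsets}
For $\Phi\in\C[X,Y]$ and $v\in\C^2$ put $\Phi_v(z)=\Phi(z+v)$. Let $G$ be irreducible. The vectors $v$ with $G_v\in\C^*G$ are those whose translations preserve the curve $G=0$. They form a proper Zariski closed subgroup of $\C^2$, hence a subspace of dimension at most $1$. Consequently, for any irreducible $G,G'$,
\begin{equation}\label{eq:stab}
\{v\in\R^2:\ G_v\in\C^*G'\}\ \text{ is contained in a line.}
\end{equation}

\begin{lem}\label{lem:zero}
Let $\Sigma\subset\R^2$ be finite and nonempty. Suppose that a nonzero polynomial $\Phi$ of degree at most $D$ vanishes on $\Sigma+\Sigma$. Then either $|\Sigma|\le D^2$, or $\Sigma$ is contained in a union of $D$ lines.
\end{lem}

\begin{proof}
All the polynomials $\Phi_\sigma$, $\sigma\in\Sigma$, vanish on $\Sigma$. If they have no common factor, then any one of them is coprime to a generic linear combination of them, and B\'ezout's theorem gives $|\Sigma|\le D^2$. Otherwise let $G$ be an irreducible common factor. For each $\sigma\in\Sigma$ there is an irreducible factor $G'$ of $\Phi$ with $G'_\sigma\in\C^*G$. Up to scalars $\Phi$ has at most $D$ irreducible factors, so \eqref{eq:stab} applies.
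\end{proof}

\begin{lem}\label{lem:zeroprob}
Let $\mathbf u,\mathbf v$ be independent, finitely supported random points of $\R^2$, each of which lies on any given line with probability at most $\theta$. If $\Phi\ne0$ has degree at most $D$, then $\PP[\Phi(\mathbf u+\mathbf v)=0]\le D\sqrt{2\theta}$.
\end{lem}

\begin{proof}
Let $\mathbf v'$ be an independent copy of $\mathbf v$. By the Cauchy--Schwarz inequality,
$$\PP[\Phi(\mathbf u+\mathbf v)=0]^2\le\PP[\Phi_{\mathbf v}(\mathbf u)=\Phi_{\mathbf v'}(\mathbf u)=0].$$
Given $\mathbf v'$, by \eqref{eq:stab} the polynomials $\Phi_{\mathbf v},\Phi_{\mathbf v'}$ are coprime unless $\mathbf v$ lies on one of at most $D^2$ lines. This has probability at most $D^2\theta$. If they are coprime they have at most $D^2$ common zeros, and $\mathbf u$ is one of these with probability at most $D^2\theta$.
\end{proof}

\subsection{Pairs of values on a line}

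\begin{lem}\label{lem:line}
Let $2\le m<n$, $k\ge2$ and $H\ge1$, and let $\ell$ be a line. There is an index $0\le j<k$ with the following property. For each value of $g_j$, the number of polynomials $g=\sum_{i<k}g_iX^i\in\Z[X]$ with all $|g_i|\le H$ and $(g(m),g(n))\in\ell$ is at most
$$\left(1+\left\lfloor\frac{4kH}{m-1}\right\rfloor\right)^{k-2}.$$
\end{lem}

\begin{proof}
The condition fixes the value of $\sum g_ic_i$, where $c_i=am^i-bn^i$ for some real $(a,b)\ne(0,0)$. We claim that $j$ can be chosen so that $c_i\ne0$ for $i\ne j$ and
\begin{equation}\label{eq:lac}
\frac{|c_i|}{m^i}\le2k\,\frac{|c_l|}{m^l}\qquad(0\le i<l<k,\quad i,l\ne j).
\end{equation}
Put $\lambda=n/m>1$. If $ab\le0$ then $|c_i|/m^i=|a|+|b|\lambda^i$ is positive and nondecreasing, and any $j$ will do. If $ab>0$, write $a=b\lambda^x$ with $x\in\R$ and let $j$ be an index nearest to $x$. Then $|c_i|/m^i=|b||\lambda^i-\lambda^x|$, and $|i-x|\ge1/2$ for $i\ne j$. By convexity the slope $(\lambda^i-\lambda^x)/(i-x)$ is positive and increasing in $i$. Hence
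$$\frac{|\lambda^i-\lambda^x|}{|\lambda^l-\lambda^x|}\le\frac{|i-x|}{|l-x|}\le1+\frac{l-i}{|l-x|}\le2k,$$
which proves \eqref{eq:lac}.

Now fix $g_j$ and choose the other $k-1$ coefficients from the top down. Once those above $g_l$ are chosen, any two possible values of $g_l$ differ by at most
$$2H\sum_{i<l,\ i\ne j}\frac{|c_i|}{|c_l|}\le\frac{4kH}{m-1}.$$
The last coefficient is determined uniquely.
\end{proof}

\subsection{Gaussian sums over lattices}
Let $\omega(x)=e^{-\pi|x|^2}$ for $x\in\R^k$. Comparison with an integral in each coordinate gives
\begin{equation}\label{eq:gauss}
\sum_{g\in\Z^k+v}\omega(g/y)\le(1+y)^k\qquad(y>0,\ v\in\R^k).
\end{equation}
For a lattice $\Gamma\subset\Z^k$ of finite index put $\Theta_\Gamma(h)=\sum_{g\in\Gamma}\omega(g/h)$. The next lemma turns an upper bound at a small scale $h$ into an asymptotic at a larger scale $H$. The gain comes from the exponent $k-1$.

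\begin{lem}\label{lem:excess}
Let $\Gamma\subset\Z^k$ have index $I$, and let $v\in\Z^k$ and $0<h\le H$. Then
$$\Bigg|\sum_{g\in\Gamma+v}\omega(g/H)-\frac{H^k}I\Bigg|\le2\left(\frac Hh\right)^{k-1}\Theta_\Gamma(h).$$
\end{lem}

\begin{proof}
Let $\Gamma^*$ be the dual lattice and $W(y)=\sum_{0\ne\xi\in\Gamma^*}\omega(y\xi)$. By Poisson summation the left side is at most $H^kW(H)/I$, and $\Theta_\Gamma(h)=h^k(1+W(h))/I$. Put $u=\lfloor H/h\rfloor\ge H/(2h)$. For $\xi\neq0$ the function $y\mapsto\omega(y\xi)$ decreases on $y>0$, so
$$\sum_{j\ge1}\omega(jH\xi)\le\sum_{j\ge1}\omega(juh\xi)\le\frac1u\sum_{j\ge1}\omega(jh\xi).$$
Summing over the primitive vectors $\xi\in\Gamma^*$ gives $W(H)\le2(h/H)W(h)$, and the lemma follows.
\end{proof}

\section{Common divisors in a progression}\label{sec:sieve}

The idea is that if $q$ divides a nonzero element of $B$, then a large dilate of $B$ occupies few residue classes modulo $q$. An interpolation determinant formed from its points is then divisible by a high power of $q$.

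\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Implied constants depend only on $r$. For a positive integer $t$ let $B_t$ be the progression with each $H_i$ replaced by $tH_i$. It is the sum of $t$ copies of $B$, so $B_t\subset[-tV,tV]^2$. Moreover $B_t$ is covered by $t^r$ translates of $B$, and $B_{3t}$ by $3^r$ translates of $B_t$. We take $t=4\cdot3^r$. Let $K=|B_t|$ and let $M'$ be the largest number of collinear points in $B_t$. Then $K\ll|B|$, $M'\ll M$ and $M'\le K$.

We first enlarge $B_t$ to a set with no rich lines. Put
$$\tau=\lceil M'^2/K\rceil\le K,\qquad y=9t^2V^2,\qquad w=(y,y^2),\qquad\Sigma=\bigcup_{j=0}^{\tau-1}(B_t+jw).$$
These translates are disjoint because $y>2tV$. Hence
\begin{equation}\label{eq:Sigma}
|\Sigma|=\tau K\le K+M'^2\ll|B|+M^2.
\end{equation}
Let $u,u'\in B_{2t}$ with $u=(u_1,u_2)\ne0$, and let $j\ne0$ be an integer. Then $\det(u,jw)=jy(u_1y-u_2)$ is a nonzero multiple of $y$, while $|\det(u,u')|\le8t^2V^2<y$. So $u$ is not parallel to $jw+u'$. This shows that a line containing two points of one translate misses all the other translates. Every line therefore contains at most $\max(M',\tau)\le|\Sigma|^{1/2}$ points of $\Sigma$.

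Let $D$ be the largest integer smaller than $|\Sigma|^{1/2}$. Then $D^2<|\Sigma|$, and $D$ lines cannot cover $\Sigma$. By Lemma \ref{lem:zero}, no nonzero polynomial of degree at most $D$ vanishes on $\Sigma+\Sigma$. The number of monomials of degree at most $D$ is $s=\binom{D+2}2\ge|\Sigma|/2$. So there are points $(x_l,y_l)\in\Sigma+\Sigma$, $1\le l\le s$, such that
$$\Delta=\det\left(x_l^iy_l^j\right)_{1\le l\le s,\ i+j\le D}$$
is a nonzero integer. Since $\tau\le K\le(2tV+1)^2$, the number $s$ and the coordinates of these points are at most $V^{O(1)}$ in size. Thus
\begin{equation}\label{eq:det}
\log|\Delta|\ll s|\Sigma|^{1/2}\log V.
\end{equation}

Now let $b\in B\setminus\{0\}$ and let $q$ be the gcd of its coordinates. For each $z\in B_{2t}$, the $2t+1$ distinct points $z+jb$, $|j|\le t$, lie in $B_{3t}$ and are congruent to $z$ modulo $q$. So $B_{2t}$ meets at most $|B_{3t}|/(2t+1)\le3^rK/(2t)=K/8$ residue classes modulo $q$. The set $\Sigma+\Sigma$ is a union of fewer than $2\tau$ translates of $B_{2t}$, so it meets at most $|\Sigma|/4\le s/2$ classes.

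In the matrix defining $\Delta$, choose one row for each class that occurs and subtract it from the other rows of that class. At least $\lceil s/2\rceil$ rows become divisible by $q$, whence $q^{\lceil s/2\rceil}\mid\Delta$. As $\Delta$ does not depend on $b$, the same divisibility holds for the LCM of all these $q$. The theorem now follows from \eqref{eq:Sigma} and \eqref{eq:det}.
\end{proof}

\section{The small primes}\label{sec:small}

In this section and the next we assume $H\le N\le H^{k/2}$, so that $\log N\asymp\log H$. For $f\in\FF$ and $1\le n\le N$ we have $1\le|f(n)|\le N^{d+2}$. Put
$$\alpha_p=\sum_{n\le N}v_p(f(n)),\qquad\beta_p=\max_{n\le N}v_p(f(n))\le(d+2)\frac{\log N}{\log p}.$$
Then
\begin{equation}\label{eq:basic}
\log L_f(N)=\sum_{n\le N}\log|f(n)|-\sum_p(\alpha_p-\beta_p)\log p.
\end{equation}

\begin{lem}\label{lem:product}
For $f\in\FF$ we have $\sum_{n\le N}\log|f(n)|=dN\log N+N\log|a(f)|+O(N)$.
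\end{lem}

\begin{proof}
Every complex root $\theta$ of $f$ satisfies $|\theta|\ll H\le N$. Discard the integers $n$ with $|n-\theta|<1/2$ for some root $\theta$. There are at most $d$ of them, and they contribute $O(\log N)$. For a given $\theta$ the remaining distances $|n-\theta|$ are $O(N)$, and the $j$-th smallest is $\gg j$. Their logarithms therefore add up to $N\log N+O(N)$. Now sum over the roots.
\end{proof}

For $P\ge1$ and any $f\in\Z[X]$ let
$$T_f(P)=\sum_{P<p\le2P}(\rho_f(p)-1)\frac{\log p}p.$$

\begin{lem}\label{lem:var}
For $1\le P\le H^{k/2}$ we have
$$\frac1{H^k}\sum_{f\in\FF}T_f(P)^2\ll\frac{\log2P}P+\frac{P^{2/k}}H.$$
\end{lem}

\begin{proof}
All primes in this proof lie in $(P,2P]$, and $\Pi\ll P/\log2P$ is their number. Since $\omega(g/H)\gg1$ when $f_0+g\in\FF$, it suffices to bound $\sum_{g\in\Z^k}\omega(g/H)T_{f_0+g}(P)^2$. Write
$$T_{f_0+g}(P)=\sum_p\frac{\log p}p\sum_{r\bmod p}\psi_{p,r}(g),\qquad\psi_{p,r}(g)=\one_{p\mid f_0(r)+g(r)}-\frac1p,$$
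and expand the square.

For the diagonal terms, note that $\sum_r\psi_{p,r}(g)^2\le d+1+p\one_{p\mid f_0+g}$. By \eqref{eq:gauss} they contribute
$$\ll\sum_p\frac{(\log p)^2}{p^2}\left(H^k+p(1+H/p)^k\right)\ll H^k\frac{\log2P}P.$$

For $(p,r)\ne(p',r')$ the map $g\mapsto(g(r)\bmod p,\ g(r')\bmod p')$ is surjective. Let $\Gamma$ be its kernel. The function $\psi_{p,r}\psi_{p',r'}$ is constant on the cosets of $\Gamma$. Its values on these cosets add up to $0$, and their absolute values add up to at most $4$. Put $h=P^{2/k}$, so that $1\le h\le\min(H,P)$. Lemma \ref{lem:excess} gives
$$\sum_g\omega(g/H)\psi_{p,r}(g)\psi_{p',r'}(g)\ll(H/h)^{k-1}\Theta_\Gamma(h).$$
By the Cauchy--Schwarz inequality and \eqref{eq:gauss}, the sum of $\Theta_\Gamma(h)$ over all these pairs is at most
$$\sum_g\omega(g/h)\Big(\sum_p\rho_g(p)\Big)^2\le\Pi\sum_p\sum_g\omega(g/h)\left(k^2+p^2\one_{p\mid g}\right)\ll\Pi^2(h^k+P^2)\ll\Pi^2h^k.$$
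So the off-diagonal terms contribute $O(H^{k-1}h)$, as required.
\end{proof}

\begin{prop}\label{prop:small}
There are numbers $A(f)\ge1$, independent of $N$, such that $\sum_{f\in\FF}A(f)\ll H^k$ and
$$\sum_{p\le N}(\alpha_p-\beta_p)\log p=N\log N+O(A(f)N)\qquad(f\in\FF).$$
\end{prop}

\begin{proof}
Call $p$ singular for $f$ if $f$ and $f'$ have a common root in $\Z/p\Z$. We set
$$\sigma(f)=\sum_{p\text{ singular}}\frac{\log p}p,\qquad A(f)=1+\sigma(f)+\sum_{1\le2^j\le H^{k/2}}|T_f(2^j)|.$$
A singular prime divides the resultant of $f$ and $f'$, a nonzero integer of size $H^{O(1)}$. So the singular primes $p>H$ contribute $O(1)$ to $\sigma(f)$. For $p\le H$ and a given residue $r$, the conditions $f(r)\equiv f'(r)\equiv0$ determine $g_0,g_1$ modulo $p$ in terms of the other coefficients. Hence $p$ is singular for $O(H^k/p)$ members of $\FF$, and $\sum_f\sigma(f)\ll H^k$. Together with Lemma \ref{lem:var} and the Cauchy--Schwarz inequality this gives $\sum_fA(f)\ll H^k$.

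Since $f$ is primitive, $\rho_f(p)\le d$ for all $p$. Let $p\le N$. If $p$ is not singular, Hensel's lemma shows that $f$ has $\rho_f(p)$ roots modulo every power of $p$. Summing over the powers up to $N^{d+2}$ we get
$$\alpha_p=\frac{\rho_f(p)N}p+O\left(\frac N{p^2}+\frac{\log N}{\log p}\right).$$

For singular $p$ we use a cruder bound. By Gauss's lemma, $v_p(f(n))=\sum_\theta v_p(n-\theta)$, where $\theta$ runs over the integral roots of $f$ in $\overline{\Q}_p$. Given $\theta$, let $n_0\le N$ maximize $v_p(n_0-\theta)$. Then $v_p(n_0-\theta)\le\beta_p$, and $v_p(n-\theta)\le v_p(n-n_0)$ for $n\ne n_0$. Hence
$$\alpha_p\le d\left(\beta_p+2v_p(N!)\right)\ll\frac Np+\frac{\log N}{\log p}.$$

Adding these estimates, and using $\sum_{p\le N}\log N\ll N$, we obtain
$$\sum_{p\le N}(\alpha_p-\beta_p)\log p=N\sum_{p\le N}\rho_f(p)\frac{\log p}p+O\left(N+\sigma(f)N\right).$$
The sum on the right is $\log N+O(A(f))$ by Mertens's estimate, since an incomplete dyadic block contributes $O(1)$.
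\end{proof}

\section{The large primes}\label{sec:large}

For real $Z\ge N$ define
$$C_f(N,Z)=\sum_{1\le m<n\le N}\ \sum_{\substack{p>Z\\ p\mid f(m),\ p\mid f(n)}}\log p.$$
Suppose that $p>N$ divides exactly $j\ge1$ of the values $f(1),\ldots,f(N)$. Then $0\le\alpha_p-\beta_p\le(d+2)(j-1)\le(d+2)\binom j2$. So \eqref{eq:basic}, Lemma \ref{lem:product} and Proposition \ref{prop:small} give
\begin{equation}\label{eq:reduction}
R_f(N)\ll A(f)N+C_f(N,N).
\end{equation}
We will use the following trivial bound twice. If $g\in\Z[X]$ has degree at most $d$ and $g(m)\ne0$, then
\begin{equation}\label{eq:trivial}
\sum_{n\le N}\ \sum_{\substack{p>N,\ p\nmid g\\ p\mid g(m),\ p\mid g(n)}}\log p\le d\log|g(m)|,
\end{equation}
because each such $p$ occurs for at most $d$ values of $n$.

\begin{prop}\label{prop:large}
Let $N,Z$ be real numbers with $H\le N\le H^{k/2}$ and $Z\ge N$, and put $\eta=(N/H^{k/2})^{1/k}$. Then
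$$\frac1{H^k}\sum_{f\in\FF}C_f(N,Z)\ll\frac{N^2}Z+\left(\eta N+H^{2/3}\right)\log H.$$
\end{prop}

\begin{proof}
By \eqref{eq:trivial}, the pairs with $m\le H^{2/3}$ contribute $O(H^{2/3}\log H)$ to each $C_f(N,Z)$. From now on $H^{2/3}<m<n\le N$.

Let $\mathcal P_{m,n}$ be the set of primes $p>Z$ which divide both $f(m)$ and $f(n)$ for at least one $f\in\FF$. The points $(f(m),f(n))$, $f\in\FF$, are nonzero elements of the progression
$$B=\Big\{e\,(f_0(m),f_0(n))+\sum_{i<k}g_i\,(m^i,n^i):\ |e|\le1,\ |g_i|\le H\Big\}.$$
It has $O(H^k)$ elements, with coordinates of size $H^{O(1)}$. Apply Lemma \ref{lem:line} for each value of $e$. It shows that a line contains $O(H^{1+(k-2)/3})$ points of $B$, and this is $O(H^{k/2})$. Theorem \ref{thm:sieve} therefore gives
\begin{equation}\label{eq:few}
\sum_{p\in\mathcal P_{m,n}}\log p\ll H^{k/2}\log H.
\end{equation}

For $p\in\mathcal P_{m,n}$ let $\nu(m,n,p)$ be the number of $f\in\FF$ with $p\mid f(m)$ and $p\mid f(n)$. Let $\Gamma=\Gamma(m,n,p)$ be the lattice of those $g\in\Z^k$ with $p\mid g(m)$ and $p\mid g(n)$. It has index $p^2$, since $m\not\equiv n\pmod p$. For the polynomials $f$ being counted, the differences $f-f_0$ lie in a single coset of $\Gamma$. Put $h=\eta H$, so that $1\le h\le H$ and $h^k=NH^{k/2}$. By Lemma \ref{lem:excess},
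\begin{equation}\label{eq:nu}
\nu(m,n,p)\ll\frac{H^k}{p^2}+\left(\frac Hh\right)^{k-1}\Theta_\Gamma(h).
\end{equation}

It remains to sum $\Theta_\Gamma(h)$. Let $U=hH^{1/6}$. By \eqref{eq:gauss} the vectors with $|g|>U$ contribute $O(h^k\exp(-\pi H^{1/3}/2))=O(1)$, so
$$\Theta_\Gamma(h)\ll1+\sum_{g\in\Gamma,\ 0<|g|\le U}\omega(g/h).$$
Let $0<|g|\le U$. Since $k\ge3$ we have $U\le N^{1/3}H^{2/3}\le N<p$, and hence $p\nmid g$. Also $g(m)$ and $g(n)$ are not both zero. Otherwise $(X-m)(X-n)$ would divide $g$, and the lowest nonzero coefficient of $g$ would be a multiple of $mn>H^{4/3}>U$.

We may therefore apply \eqref{eq:trivial} at whichever of $m,n$ is not a root of $g$. This shows that for a fixed $g$ of this kind, the sum of $\log p$ over the triples $(m,n,p)$ with $g\in\Gamma(m,n,p)$ is $O(N\log H)$. Combining this with \eqref{eq:few} and \eqref{eq:gauss}, we get
$$\sum_{m,n}\ \sum_{p\in\mathcal P_{m,n}}\Theta_\Gamma(h)\log p\ll\left(N^2H^{k/2}+Nh^k\right)\log H\ll Nh^k\log H.$$
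Finally $\sum_{p>Z}p^{-2}\log p\ll1/Z$, so \eqref{eq:nu} yields
$$\sum_{m,n}\ \sum_{p\in\mathcal P_{m,n}}\nu(m,n,p)\log p\ll\frac{N^2H^k}Z+NH^{k-1}h\log H.$$
Since $h=\eta H$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sum \eqref{eq:reduction} over $\FF$. Use Proposition \ref{prop:small} for the first term, and Proposition \ref{prop:large} with $Z=N$ for the second. The term $H^{2/3}\log H$ is $O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $Y$ run over the $O(\log H)$ numbers $N_1/2^j$, $j\ge0$, that are at least $H$. Every $N\in[H,N_1]$ lies in $(Y/2,Y]$ for one of them. A prime $p>N$ divides at most $d$ of the values $f(1),\ldots,f(N)$, so
$$C_f(N,N)\le C_f\big(Y,Y\sqrt{\log H}\big)+O\big(N\sqrt{\log H}\big).$$
By \eqref{eq:reduction} it follows that
$$\max_{H\le N\le N_1}\frac{|R_f(N)|}{N\log N}\ll\frac{A(f)}{\log H}+\frac1{\sqrt{\log H}}+\sum_Y\frac{C_f(Y,Y\sqrt{\log H})}{Y\log H}.$$
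Sum over $\FF$ and divide by $H^k$. The first term gives $O(1/\log H)$ by Proposition \ref{prop:small}. By Proposition \ref{prop:large} the last term gives
$$\ll\sum_Y\left(\frac1{(\log H)^{3/2}}+\left(\frac Y{H^{k/2}}\right)^{1/k}+H^{-1/3}\right)\ll\frac1{\sqrt{\log H}}+\left(\frac{N_1}{H^{k/2}}\right)^{1/k}.$$
\end{proof}

\section{Polynomials with bounded coefficients}\label{sec:bounded}

We now prove Theorem \ref{thm:bounded}. In this section implied constants depend only on $\mathcal A$. The constant in Theorem \ref{thm:sieve} grows too quickly with $r$ to be useful here, so we replace that theorem by a sampling argument. Put
$$H=\max_{a\in\mathcal A}|a|,\qquad k=\lceil8\log_2N\rceil,\qquad T=N^4,\qquad m_0=4kH+1.$$

We have $|f(1)|\ll d\le N$, and $|f(n)|\le(H+1)n^d$ for $n\ge2$. Hence
\begin{equation}\label{eq:upper}
0\le\log L_f(N)\le d\log N!+O(N).
\end{equation}
If $d<4k$ this already proves the theorem, so we assume $d\ge4k$.

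For $n>m_0$ we have $f(n)\ge n^d/2$. Define
$$G_n=\gcd\left(f(n),\ \lcm(f(m):\ m_0<m<n)\right).$$
The LCM of the values $f(n)$, $m_0<n\le N$, equals the product of the quotients $f(n)/G_n$. Since $dm_0\log m_0\ll N(\log N)^2$, we obtain
\begin{equation}\label{eq:lower}
\log L_f(N)\ge d\log N!-\sum_{m_0<n\le N}\log G_n-O\left(N(\log N)^2\right).
\end{equation}

To bound $G_n$, write $f=F+g$ with $g=\sum_{i<2k}a_iX^i$. For $m_0<m<n\le N$ and a prime power $q$, put
$$\pi_{m,n}(q)=\PP\left[q\text{ divides }f(m)\text{ and }f(n)\ \big|\ F\right],\qquad S_{m,n}=\sum_q\Lambda(q)\min\left(1,T\pi_{m,n}(q)\right).$$
Both quantities are functions of $F$.

\begin{lem}\label{lem:sample}
$\E S_{m,n}\ll dN^2\log N$.
\end{lem}

\begin{proof}
Let $g^{(1)},\ldots,g^{(T)}$ be copies of $g$, independent of each other and of $F$. Put $f^{(j)}=F+g^{(j)}$ and
$$G=\lcm\left(\gcd\big(f^{(j)}(m),f^{(j)}(n)\big):\ 1\le j\le T\right).$$
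Given $F$, a prime power $q$ divides $G$ with probability
$$1-(1-\pi_{m,n}(q))^T\ge\tfrac12\min(1,T\pi_{m,n}(q)).$$
So $\E S_{m,n}\le2\,\E\log G$.

Now fix the $g^{(j)}$ and let $F$ be random. The points $z_j=-(g^{(j)}(m),g^{(j)}(n))$ and $z=(F(m),F(n))$ have coordinates of size at most $V=(H+1)N^d$. Let $D=2N^2$ and $s=\binom{D+2}2>2T$. Siegel's lemma \cite[Lemma 2.9.1]{BG} states that $T$ homogeneous linear equations in $s>T$ unknowns, with integer coefficients of size at most $W\ge1$, have a nonzero integer solution with entries of size at most $(sW)^{T/(s-T)}$. Hence there is a nonzero $\Phi\in\Z[X,Y]$ of degree at most $D$, with coefficients of size at most $sV^D$, which vanishes at all the $z_j$. We choose it depending only on the $g^{(j)}$.

If $q$ divides $f^{(j)}(m)$ and $f^{(j)}(n)$ then $z\equiv z_j\pmod q$. Therefore $G\mid\Phi(z)$. If $\Phi(z)\ne0$, this gives
$$\log G\le\log(s^2V^{2D})\ll dN^2\log N.$$

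To bound the probability that $\Phi(z)=0$, fix also the $a_i$ with $i\ge4k$. Then $z$ is a constant plus $\mathbf u+\mathbf v$, where
$$\mathbf u=\sum_{2k\le i<3k}a_i(m^i,n^i),\qquad\mathbf v=\sum_{3k\le i<4k}a_i(m^i,n^i).$$
We have $4kH<m-1$. So Lemma \ref{lem:line}, after rescaling the two axes, shows that each of $\mathbf u,\mathbf v$ lies on a given line with probability at most $|\mathcal A|^{1-k}\le2N^{-8}$. By Lemma \ref{lem:zeroprob}, $\PP[\Phi(z)=0]\le4N^{-2}$. On this event we use the trivial bound $\log G\ll Td\log N$, which again contributes $O(dN^2\log N)$ to the expectation.
\end{proof}

\begin{lem}\label{lem:Gn}
For $m_0<n\le N$ we have $\E\log G_n\ll(\log N)^2$.
\end{lem}

\begin{proof}
We first work conditionally on $F$. Let $S=\sum_{m_0<m<n}S_{m,n}$, and let $\mathcal Q$ be the set of prime powers $q$ such that $\pi_{m,n}(q)\ge1/T$ for some $m$. Then $\sum_{q\in\mathcal Q}\Lambda(q)\le S$.

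We have $\log G_n=\sum_{q\mid G_n}\Lambda(q)$. A prime power dividing $G_n$ divides $f(n)$ and some $f(m)$ with $m_0<m<n$. So the expected contribution of the $q\notin\mathcal Q$ is at most
$$\sum_{q\notin\mathcal Q}\Lambda(q)\sum_{m_0<m<n}\pi_{m,n}(q)\le S/T.$$

For $q\in\mathcal Q$ we use only the condition $q\mid f(n)$. Write $g(n)=y_1+y_2$, where $y_1=\sum_{i<k}a_in^i$ and $y_2=\sum_{k\le i<2k}a_in^i$. Let $y_1',y_2'$ be independent copies of $y_1,y_2$. Taking congruences modulo $q$, we have
$$\PP[f(n)\equiv0]=\sum_{x\bmod q}\PP[y_1\equiv x]\,\PP[y_2\equiv-F(n)-x]\le\tfrac12\left(\PP[y_1\equiv y_1']+\PP[y_2\equiv y_2']\right).$$
Since $n>2H+1$, different choices of the $k$ coefficients give different values of $y_l$, for $l=1,2$. Hence $\PP[y_l=y_l']\le2^{-k}\le1/T$. If $y_l\ne y_l'$ then
$$\sum_{q\mid y_l-y_l'}\Lambda(q)=\log|y_l-y_l'|\ll k\log N.$$
So the expected contribution of the $q\in\mathcal Q$ is at most $S/T+O(k\log N)$.

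Finally we average over $F$. By Lemma \ref{lem:sample} and the assumption $d\le N$ we have $\E S\ll dN^3\log N\le T\log N$. Thus $\E\log G_n\ll k\log N\ll(\log N)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
The estimate follows from \eqref{eq:upper}, \eqref{eq:lower} and Lemma \ref{lem:Gn}. Suppose that $d\to\infty$ and $d\le N\le e^{o(d)}$. Then $d\log N!\sim(d-1)N\log N$ and $N(\log N)^2=o(dN\log N)$, so the last assertion follows from Markov's inequality.
\end{proof}

\end{document}
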